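# Aging and entropic traps in the Backgammon model at every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the density correlation and response of the zero-temperature Backgammon model for any number $N$ of particles. The error is proved to decay as a power of the waiting time $s$, uniformly in $N$ and in the observation time. For $N\to\infty$ this establishes the aging laws predicted by Godrèche and Luck. We show that these laws break down when $\ln s$ reaches $\sqrt N$, long before the ground state is found. At $(\ln s)^2/N=\theta$ aging becomes log-periodic, the decay exponent $1/2$ is replaced by $\theta^{-1}\ln(1+\theta/2)$, and the fluctuation-dissipation ratio varies along the alpha relaxation. At still later times the correlation is stationary within each entropic trap.

---

Glassy systems lose memory in two stages, a fast beta process and a slow alpha process. In trap models [1] the slow stage consists of rare jumps of the whole system, whereas mean-field equations describe it as a smooth drift. A finite system with entropy barriers should show both: a drift while many barriers are being crossed at once, and separate jumps later on. Describing the passage from one to the other requires a solution that is uniform in size and in time. This letter gives such a solution for the Backgammon model [2].

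The model has $N\ge2$ particles on $N$ sites and energy $H=-\sum_r\delta_{n_r,0}$. At unit rate each particle proposes a move to a uniformly chosen site. At $T=0$ the move is accepted unless it raises $H$. We call the particles on one site a tower, and write $K$ for the number of towers and $\Lambda=N/K$. There are three kinds of move. In an *exchange* a particle passes between two towers and both survive. In a *death* a lone particle joins another tower. In a *hop* a lone particle goes to an empty site. We assume that the initial law is invariant under permutations of the sites and that $\langle e^{2n_1(0)}\rangle\le C_0$. This covers a random start and a start with one particle per site.

We study the correlation $c(t,s)=\langle n_1(t)n_1(s)\rangle-1$ and its normalized form $C_{norm}=c(t,s)/c(s,s)$. To define the response, add $-hn_1$ to $H$ during $[s,t]$ and keep $\epsilon=h/T$ fixed as $T\to0$. Exchanges and hops are then accepted with probability $\min(1,e^{\epsilon\Delta n_1})$. There are two susceptibilities, $\chi^\pm(t,s)=\partial\langle n_1(t)\rangle/\partial\epsilon$ at $\epsilon=0^\pm$. The fluctuation-dissipation ratios $x^\pm$ are minus the slopes of $\chi^\pm$ against $c$ at fixed $t$.

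Franz and Ritort introduced an adiabatic approximation for the model [3]. They found the two-step decay of $c$, and a plateau of $x$ in each step, by integrating the $N=\infty$ equations numerically [4]. The most complete results are those of Godrèche and Luck [5–7]. From a formal expansion of the same equations they obtained, in the alpha regime at $T=0$, that $\Lambda(s)\simeq\ln s$, $C_{norm}\simeq(s/t)^{1/2}$ and

$$x^+\simeq1-\frac2{\Lambda^2}-\frac2{\Lambda^3}-\frac{12}{\Lambda^4},\qquad x^-\simeq1-\frac3{\Lambda^2}-\frac3{\Lambda^3}-\frac{15}{\Lambda^4},\tag{1}$$

independently of $t$. For finite $N$, Lipowski [8] and Murthy and Kehr [9] computed the duration of the last stage, $K=2$, which is of order $2^N$. We know of no earlier proof of (1) and of no solution for the two-time functions at finite $N$.

Our solution involves the following functions of an integer $2\le k\le N$, whose index we often omit:

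$$\lambda=\frac Nk,\qquad\lambda'=\frac N{k-1},\qquad b=-N\ln\Big(1-\frac1k\Big),$$

$$\tau=\lambda\int_0^1\Big[\Big(1+\frac{\xi}{k-1}\Big)^N-1\Big]\frac{d\xi}\xi,\qquad a=\frac{e^b-1}\tau,\qquad\frac1\kappa=\frac1a-1+\frac1{\lambda'}.\tag{2}$$

Here $b$ is the entropy barrier for emptying one of $k$ towers. Put $\Gamma=k/\tau$ and $\nu=\kappa/\tau$. For $k=1$ we set $\Gamma=\nu=1/\tau=1/\lambda'=e^{-b}=0$.

Let $\hat K(u)$ be the Markov chain that starts at $N$ and steps from $k$ to $k-1$ at rate $\Gamma_k$. Write $[f]_u$ for the mean of $f_k$ at $k=\hat K(u)$, and $\nabla f_k=f_{k-1}-f_k$, with $\nabla f_1=0$. Let $G_k(v)$ be the mean of $\exp(-\int_0^v\nu_{\hat K})$ when the chain starts at $k$, so that

$$\partial_vG=\Gamma\,\nabla G-\nu G,\qquad G_k(0)=1.\tag{3}$$

Our first result is that there is $\gamma>0$ such that, for all large $s$, **all $N\ge 2$ and all $t\ge s$**,

$$c(t,s)=\Big[\Big(1-\frac1k\Big)e^{-(t-s)/\lambda}+(\lambda-1)\,G_k(t-s)\Big]_s+O(s^{-\gamma}).\tag{4}$$

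The constants depend only on $C_0$. The two terms are the beta and the alpha process. When $s\to\infty$ with $(\ln s)^2/N\to\theta$, Eq. (4) yields three regimes.

(i) For $\theta=0$ and fixed $t/s$, $C_{norm}\to(s/t)^{1/2}$.

(ii) For $0<\theta<\infty$, put $q=e^{-\theta}$ and let $k_0$ be the smallest $k$ with $s\Gamma_k\ge1$. Take any sequence along which $s\Gamma_{k_0}\to z\in[1,e^\theta]$, and set $z_j=zq^j$. At fixed $t/s$,

$$C_{norm}(t,s)\to\sum_{j\in\mathbb Z}\Pi(z_j)\,\mathcal G\big(z_j(t/s-1)\big).\tag{5}$$

With $(q)_m=\prod_{i=1}^m(1-q^i)$, the two functions are given by

$$\Pi(z)=\sum_{m\ge0}\frac{(-1)^mq^{m(m-1)/2}}{(q)_m(q)_\infty}\,e^{-zq^{-m}},\qquad\mathcal G'(z)=\mathcal G(qz)-\Big(1+\frac\theta2\Big)\mathcal G(z),\quad\mathcal G(0)=1.\tag{6}$$

The limit (5) is periodic and nonconstant in $\ln z$, so it is not a function of $t/s$ alone. For large $t/s$ it lies between two positive multiples of $(s/t)^{\alpha(\theta)}$, where

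$$\alpha(\theta)=\frac1\theta\ln\Big(1+\frac\theta2\Big).\tag{7}$$

(iii) Let $2\le k\ll\sqrt N$, and let $s$ lie anywhere in the window $1/\Gamma_{k+1}\ll s\ll1/\Gamma_k$, so that $\theta=\infty$. Then, uniformly in $t\ge s$,

$$C_{norm}(t,s)=e^{-\nu_k(t-s)}+o(1),\qquad\nu_k\simeq\frac N{2(k-1)}\Big(1-\frac1k\Big)^N.\tag{8}$$

The density then decorrelates completely inside one trap, and aging advances only when a tower dies.

Our second result concerns the response. Define

$$W=\kappa(\lambda-1)G_k,\qquad B^+=W+(\lambda-1)G_k+G_{k-1},\qquad B^-=(\lambda'-1)G_{k-1}-(\lambda-1)G_k,$$

$$r_k^\pm=\frac{(\lambda a-1/k)(B^++B^-)+(1-a)B^\pm+W}{\lambda\tau},\qquad r_1^\pm=0.\tag{9}$$

With the same uniformity as in (4),

$$\chi^\pm(t,s)=\int_s^t\Big[\frac{e^{-(t-u)/\lambda}}{\lambda'}+r_k^\pm(t-u)\Big]_u\,du+O(s^{-\gamma}).\tag{10}$$

We measure the slopes $x^\pm$ between the waiting times $s$ and $s+s^{1-\gamma/2}$. At fixed $t/s>1$,

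$$(\ln s)^2(1-x^+)\to2\Omega,\qquad(\ln s)^2(1-x^-)\to1+2\Omega.\tag{11}$$

In regime (i) $\Omega=1$. In regime (ii)

$$\Omega=\frac{\sum_jz_j\Pi(z_j)\,\mathcal G\big(qz_j(t/s-1)\big)}{\sum_jz_j\Pi(z_j)\,\mathcal G\big(z_j(t/s-1)\big)},$$

which goes from $1$ as $t/s\to1$ to $1+\theta/2$ as $t/s\to\infty$. The violation of the fluctuation-dissipation theorem therefore changes by a finite factor along the alpha relaxation.

We now prove these statements. We eliminate the fast variables by the method of perturbed test functions [10], using the picture of a tower as an absorbed random walk [11].

Constants $C$ do not depend on $N$, $k$ or the times, and $\delta>0$ is arbitrarily small. We write $f\lesssim g$ for $|f|\le C(\lambda+n)^Cg$, where $n$ is the largest occupation number entering the term. A function of $k$ is *regular* if $\nabla^jf\lesssim N^{-j}$ for $j=0,1,2$. For $k\le3$, bounds on differences follow from bounds on size, since $N\le3\lambda$. A quantity is *negligible* at time $u$ if it is smaller than every power of $1/u$, uniformly in $N$.

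*A single tower.* While $K=k$, the size of a tower has the generator

$$Qf(n)=\Big(1-\frac nN\Big)[f(n+1)-f(n)]+\frac n{\lambda'}[f(n-1)-f(n)].\tag{12}$$

This chain counts the particles in one of $k$ urns when each particle is redistributed at rate $1/\lambda$. It is reversible for the binomial law $\pi$ with parameters $(N,1/k)$. Its gap is $1/\lambda$, and $\pi(0)=e^{-b}$. Started at $n$, it is at $0$ at time $v$ with probability $e^{-b}\Psi_\xi(n)$, where $\xi=e^{-v/\lambda}$ and

$$\Psi_\xi(n)=(1-\xi)^n\Big(1+\frac\xi{k-1}\Big)^{N-n}.$$

Set $\phi(n)=(\lambda/\tau)\int_0^1[\Psi_\xi(n)-1]\,d\xi/\xi$. Integrating the backward equation over time gives

$$\tau Q\phi=1-e^b\delta_{n,0},\qquad\phi(0)=1,\qquad\phi(1)=1-a,\qquad\sum_n\pi\phi=0.\tag{13}$$

Thus $\tau(1-\phi(n))$ is the mean time needed to reach $0$. It increases with $n$, so $a(1-e^{-b})\le1$. Hence $1/\kappa\ge1/\lambda'-e^{-b}=(1-\pi(1))/\lambda'$. Since $\pi(1)\le1/2$, we get $0<\kappa\le4\lambda$.

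Convexity in (2) gives $\tau\le\lambda(e^b-1)$, and the range $\xi>1-1/(2\lambda)$ gives $\tau\ge e^b/C$. Also $\lambda\le b\le2\lambda\ln2$, and

$$1-n\xi\le\Psi_\xi(n)\le e^b(1-\xi)^ne^{-\lambda(1-\xi)}.$$

Split the integral for $\phi$ at $\xi=1/2$, using convexity of $\Psi_\xi(0)\ge\Psi_\xi(n)$ on the lower half. These estimates hold for real $k\ge2$, and each $k$-derivative of $\Psi_\xi$ costs a factor $\lesssim\xi/N$. Therefore $\ln\tau$, $a$ and $\kappa$ are regular, and for $n\ge1$

$$\phi\lesssim\omega,\qquad\nabla\phi\lesssim\omega/N,\qquad\omega(n)=2^{-\min(n,\lambda/2)}.\tag{14}$$

We set $\omega(0)=0$, and $\phi=\omega=0$ when $k=1$.

Now let $g$ be either $G$ or a solution of $\partial_vg=\Gamma\nabla g$ with a regular initial value. The functions $\partial_vg$ and $\partial_v^2g$ solve the same equation as $g$, with initial values $\lesssim e^{-b}$ and $\lesssim e^{-2b}$. These bounds persist, because $\lambda^Ce^{-b}$ grows by at most a constant factor as $k$ decreases. Solve the equation and its time derivative for $\nabla g$ and $\nabla\partial_vg$, and take one more difference of the former. This gives, uniformly in $v$,

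$$\nabla g\lesssim N^{-1},\qquad\nabla^2g\lesssim N^{-2},\qquad\partial_vg\lesssim e^{-b},\qquad\nabla\partial_vg\lesssim e^{-b}/N.\tag{15}$$

*Bounds on the full dynamics.* Give each (particle, tower) pair a Poisson clock of rate $1/N$. When it rings, the particle joins that tower if the tower still exists. Give each (tower, site) pair an independent clock of rate $1/N$ for hops. Write $\sigma_i=1-\delta_{n_i,0}$, $S_i=\delta_{n_i,1}$ and $\omega_i=\omega(n_i)$.

Condition on a state at time $v$ with $K\le k$. A tower that survives until $v+\ell$ contains every particle whose last ring in this interval, among the towers present at $v$, was for it. Each particle does so independently, with probability at least $p=(1-e^{-\ell k/N})/k$. A tower can be on site $i$ only if it started there or its clock for $i$ rang, and the mean number of such towers is at most $1+\ell$. So at time $v+\ell$, for $i\ne j$ and $\zeta,\zeta'\in(0,1)$,

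$$\langle\sigma_i\zeta^{n_i}\,\sigma_j\zeta'^{\,n_j}\rangle\le(1+\ell)^2[1-p(1-\zeta)]^N[1-p(1-\zeta')]^N,\tag{16}$$

with the analogous bound for one site.

We first deduce that

$$\mathrm{Prob}\{\Lambda(u)+n_1(u)>y\}\le C(1+u)e^{-y/C}.\tag{17}$$

Take $1\le\ell\le N$, larger $\ell$ being trivial. Particles reach site 1 at rate at most 1, and while $\Lambda<\ell$ each leaves at rate at least $1/(2\ell)$. So on the event $\Lambda(v-\ell)<\ell$, or when $v<\ell$, $n_1(v)$ is dominated by $n_1(0)$ plus a Poisson variable of mean $3\ell$. Convexity gives $e^\Lambda\le N^{-1}\sum_ie^{2n_i}$. Hence the probability that this event occurs and that $\Lambda(v)$ or $n_1(v)$ exceeds $21\ell$ is at most $Ce^{-\ell}$. On the complementary event, (16) gives $\langle S_1(v)\rangle\le Ce^{-\ell/4}$.

It follows that deaths with $\Lambda>21\ell$ occur at mean rate at most $CNe^{-\ell/4}$. One death at most doubles $\Lambda$, so passing from $21\ell$ to $84\ell$ takes at least $N/(84\ell)$ of them. Markov's inequality gives (17) for $\Lambda$, and the domination above then gives it for $n_1$. Consequently the polynomial factors hidden in $\lesssim$ cost only powers of $\ln u$, up to negligible terms.

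Next we show that the barrier at time $u$ is at least $(1-\delta)\ln u$ outside a negligible event. Let $k$ be the smallest integer with $b_k<(1-\delta)\ln u$. Fewer than $k/2$ towers start with more than $2\lambda$ particles. If $K(u)\ge k$, at least $k/2$ of the others have survived, and their sizes are dominated by the chain $Q_k$.

When absorbed at $0$, this chain has lowest decay rate at least $e^{-b}/\lambda$. Indeed, a function vanishing at $0$ has variance at least $\pi(0)$ times its mean square. The survival probability from $n$ is thus at most $\pi(n)^{-1/2}\exp(-ue^{-b}/\lambda)$. For $n\le2\lambda$ we have $\pi(n)\ge e^{-b}(\lambda/n)^n\ge u^{-3}$. Therefore

$$\mathrm{Prob}\{K(u)\ge k\}\le2u^{3/2}\ln u\,\exp(-u^\delta/\ln u).$$

From now on $\ell=(\ln u)^6$. Apply (16) on $[u-\ell,u]$ with the largest $k$ for which $b_k\ge(1-\delta)\ln u$. If $k=1$, all $S_i$ and $\omega_i$ vanish. Otherwise $\lambda\le2\ln u$ and $p\ge(1-\delta)/k$. Choose $\zeta=\delta$ and $\zeta'=1/2$, use $2^{-\lambda/2}\le e^{-b/4}$, and rename $\delta$. At time $u$, for $i\ne j$,

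$$e^{-b}\le u^{-1+\delta},\qquad\langle S_i\rangle\le u^{-1+\delta},\qquad\langle\omega_j\rangle\le u^{-1/4+\delta},\qquad\langle S_i\omega_j\rangle\le u^{-5/4+\delta}.\tag{18}$$

These bounds hold conditionally on the state at $u-\ell$, outside a negligible set of such states.

The chain $\hat K$ obeys similar bounds. It leaves level $k$ at a time that is a sum of independent exponentials, with mean $m_k=\sum_{j\ge k}1/\Gamma_j\le\tau(1+\ln\lambda)$. An exponential moment of this sum, and the counting of deaths used above, give

$$\mathrm{Prob}\{\hat K(u)\ge k\}\le2e^{-u/(2m_k)},\qquad\mathrm{Prob}\{N/\hat K(u)>4y\}\le Cue^{-y}.\tag{19}$$

The second bound holds from any starting point with $\lambda\le y$.

*Elimination of the fast variables.* Let $A$ be the set of occupied sites, and let $A^{ij}$ be this set with $i$ replaced by $j$. For a function $F(A)$ and $i\in A$, define

$$\Delta_iF=\frac1N\sum_{j\notin A}[F(A^{ij})-F(A)],\qquad D_iF=F(A\setminus i)-F(A)+\kappa\Delta_iF.$$

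The generator $\mathcal L=\tau^{-1}\sum_{i\in A}D_i$ describes structureless towers that die and jump. We use two solutions of $(\partial_u+\mathcal L)F=0$. One is $F=g_k(t-u)$, where $\partial_vg=\Gamma\nabla g$. The other is

$$F=(\lambda\sigma_1-1)\,G_k(t-u).\tag{20}$$

It is a solution by (3), because $\sum_i\Delta_iF=-F$ and $\sum_iF(A\setminus i)=k(\lambda\sigma_1-1)G_{k-1}$.

Lift $F$ to the particle system by

$$\hat F=F(A)+\sum_{i\in A}\phi(n_i)\,D_iF(A),$$

and apply the true generator $L$. For the moment, ignore the effect of a death or hop of tower $i$ on the coefficients $\phi_k$ and $D_jF$ of the other towers. By (13), the changes of the occupation numbers then contribute $\sum_iQ\phi(n_i)D_iF=\mathcal LF$.

A tower with $n_i=1$ gives two further terms. Its death, at rate $1/\lambda'$, produces $F(A\setminus i)$ instead of the value $F+\phi(0)D_iF$ just counted. This adds $-\kappa\Delta_iF/\lambda'$. Its hops add

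$$\Delta_iF+\frac{1-a}N\sum_{j\notin A}\big[D_jF(A^{ij})-D_iF(A)\big]=\Big\{1-(1-a)\Big[1+\kappa\Big(1-\frac1{\lambda'}\Big)\Big]\Big\}\Delta_iF.$$

The sum of the two terms is $\{a[1+\kappa(1-1/\lambda')]-\kappa\}\Delta_iF$. It vanishes for every $N$, by the definition of $\kappa$.

It remains to bound the terms we ignored. Put $\rho_1=1$ and $\rho_i=1/N$ for $i\ne1$. Both solutions have the form $F=\sigma_1U_k-V_k$, for which

$$D_1F=-U-\nabla V-\kappa\Big(1-\frac1\lambda\Big)U,\qquad D_jF=\sigma_1\nabla U-\nabla V+(1-\sigma_1)\frac{\kappa U}N\quad(j\ne1).$$

By (14) and (15), $\phi(n_j)D_jF\lesssim\rho_j\omega_j$, and lowering $k$ by one changes this quantity by $\lesssim\rho_j\omega_j/N$. The value of $\sigma_1$ changes at a rate at most $\sum_i\rho_iS_i$. Including the time derivative of $\hat F-F$, we obtain

$$\hat F-F\lesssim\sum_j\rho_j\omega_j,\qquad(\partial_u+L)\hat F\lesssim\sum_j\rho_j\omega_j\Big(e^{-b}+\sum_{i\ne j}\rho_iS_i\Big).\tag{21}$$

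By (17) and (18), these two errors have means $O(u^{-1/5})$ and $O(u^{-6/5})$ in absolute value. This remains true after multiplication by $n_1(s)$ with $s\le u$. The second error is integrable up to $u=\infty$, which is the source of the uniformity in $t$.

*The law of $K$.* There is $\gamma_1>0$ such that, for regular $f$ and $|s_1-s|\le s^{1/5}$,

$$\langle f_{K(s_1)}\rangle=[f]_s+O(s^{-\gamma_1}).\tag{22}$$

To see this, put $s_0=s^\delta$ and let $\partial_vg=\Gamma\nabla g$ with $g(0)=f$. By (21), the left side equals $\langle g_{K(s_0)}(s_1-s_0)\rangle+O(s_0^{-1/5})$. For small $\delta$, (17) shows that $\Lambda(s_0)\le(\ln s)/10$ except with probability $O(s^{-\delta})$. By (19), $g$ is bounded by a power of $\lambda+\ln s$, so the exceptional event can be dropped.

For the remaining values of $k$, the time $t_k$ at which $\hat K$ reaches $k$ has root mean square at most $\sqrt2\,m_{k+1}=O(s^{1/5})$. Moreover, $g_k(s_1-s_0)$ is the mean of $f$ at $\hat K(t_k+s_1-s_0)$. Outside a negligible event, the drift $\Gamma\nabla f\lesssim e^{-b}$ is $O(s^{-1/2})$ at all times after $s/2$. Optional stopping gives (22).

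*The correlation.* Take $F$ as in (20) and let $Z=(n_1-\Lambda\sigma_1)e^{-(t-u)/\Lambda}$, so that $F+Z=n_1-1$ at $u=t$. Since $Q(n-\lambda)=-(n-\lambda)/\lambda$, only deaths and hops contribute to the drift of $Z$:

$$(\partial_u+L)Z\lesssim e^{-(t-u)/(4\Lambda)}\sum_i\rho_iS_i.\tag{23}$$

The mean of this error is $O(u^{-1+2\delta})$, and it is negligible when $t-u>\ell$. Integrating (21) and (23) from $s$ to $t$ and using the symmetry between sites, we find

$$c(t,s)=\Big\langle\Big(\frac1N\sum_jn_j^2-\Lambda\Big)e^{-(t-s)/\Lambda}+(\Lambda-1)G_K(t-s)\Big\rangle+O(s^{-1/5}),$$

with the average taken at time $s$.

Let $Y=N^{-1}\sum_jn_j^2-\Lambda-1+1/K$. Applying (12) to $n^2$ gives $LY+2Y/\Lambda\lesssim N^{-1}\sum_iS_i$. Integrating the drift of $Ye^{-(t-s)/\Lambda-2(s-u)/\Lambda}$ over $u\in[s-\ell,s]$ then shows that $\langle Ye^{-(t-s)/\Lambda}\rangle=O(s^{-1/2})$. What remains is a function of $K$ that is regular uniformly in $t-s$. Eq. (22) now proves (4).

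*The response.* Let $w(\eta,\eta')$ be the transition rates between configurations, and define

$$M^\pm g(\eta)=\mp\sum_{\eta'}w(\eta,\eta')[g(\eta')-g(\eta)].$$

The sum runs over exchanges and hops out of site 1 for the upper sign, and into site 1 for the lower sign. The susceptibility of an observable $g$ at time $u$ is

$$\chi[g;u]=\int_s^u\big\langle M^\pm e^{(u-v)L}g\,(\eta_v)\big\rangle\,dv.$$

With $R_u=(\partial_u+L)(\hat F+Z)$, Duhamel's formula gives

$$\chi^\pm(t,s)=\int_s^t\langle M^\pm(\hat F+Z)\rangle\,du+\int_s^t\chi[R_u;u]\,du-\chi[\hat F-F;t].\tag{24}$$

We claim that the susceptibility of each error term $g$ in (21) and (23) obeys the same bound as the mean of $|g|$, up to a factor $u^{C\delta}$.

The quantity $\chi[g;u]$ compares two copies of the system, one of which makes an extra move at time $v$. The unperturbed copy carries a weight at most $n_1(v)+1$. After integration over an interval of $v$, an average in the perturbed copy is an average in the original process, weighted by the number of such moves made in that interval. For an interval of length at most $3\ell$, this number is bounded by $n_1$ plus twice a Poisson variable of mean $3\ell$. So (17) and (18) apply to both copies, up to powers of logarithms. This proves the claim for the range $v>u-3\ell$.

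For earlier $v$, run the two copies with the same clocks. Suppose the extra move involves sites 1 and $j$. As long as neither site holds exactly one particle in either copy, the copies differ only in the position of one particle. They merge when that particle's clock next rings for an existing tower, which happens at rate $1/\Lambda$. Up to a negligible event, they therefore merge within a time $(\ln v)^6$ unless site 1 or site $j$ holds exactly one particle during that time.

Such a state lasts a unit time with probability at least $e^{-2}$. Its probability of occurring is thus bounded by $e^2$ times the time integral of $S_1+S_j$ in the two copies, over a window longer by one unit. By symmetry between the two sites and (18), the weighted probability of not merging is $O(v^{-1+2\delta})$ per unit interval of $v$. Its integral over $v$ is $O(u^{2\delta})$. Whether the copies merge in this way is decided before $u-\ell$, so the conditional form of (18) proves the claim. The last two terms of (24) are therefore $O(s^{-1/5})$.

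We turn to the first term. After averaging over the choice of the tagged site, $M^\pm Z$ equals $e^{-(t-u)/\lambda}/\lambda'$ at $k=K$, up to an error of the form (23). With (22), this gives the beta part of (10).

For $\hat F$, note that when $\sigma_1=1$ we have $D_1F=-B^+$ and $D_jF=B^-$. A lone particle hops out of site 1 at rate $1-1/\lambda$. Apart from the terms of the other towers, this changes $\hat F$ by $[-1+(1-a)\kappa/a]\lambda G=-\kappa\lambda G/\lambda'$. A hop into site 1 causes the opposite change. Averaging again over the tagged site, we get

$$\langle M^\pm\hat F\rangle=\Big\langle\frac1N\sum_{j\in A}f^\pm(n_j)\Big\rangle+O(u^{-6/5}),\qquad f^\pm=B^\pm f^\downarrow-B^\mp f^\uparrow+\frac W{\lambda'}\delta_{n,1}.\tag{25}$$

The error comes from terms containing $S_i\omega_j$, and

$$f^\uparrow(n)=\Big(1-\frac nN\Big)[\phi(n+1)-\phi(n)],\qquad f^\downarrow(n)=(1-\delta_{n,1})\frac n{\lambda'}[\phi(n-1)-\phi(n)].$$

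To evaluate (25) we need a precise form of local equilibrium. Suppose that $f\lesssim\omega$, $\nabla f\lesssim\omega/N$ and $\bar f\equiv\sum_n\pi(1-\phi)f\lesssim e^{-b}$. Then

$$\Big\langle\frac1N\sum_{j\in A}f(n_j)\Big\rangle_{\text{time }u}=\big\langle\bar f/\Lambda\big\rangle_{\text{time }u-\ell}+O(u^{-6/5}).\tag{26}$$

For the proof, let $Q$ be absorbed at $0$. Directly from (12), $Q2^{-n}\le C2^{-\lambda/2}$, and $n$ grows at rate at most 1. So for $v\le\ell$, up to powers of $\ell$, both $e^{vQ}f$ and the absorption probability are $\lesssim\omega$. The rates of $Q_{k-1}$ and $Q_k$ differ by $n/N$, so Duhamel's formula also gives $\nabla(e^{vQ}f)\lesssim\omega/N$.

The drift in $v$ of $N^{-1}\sum_j(e^{(u-v)Q}f)(n_j)$ comes only from changes of $K$, and is therefore $\lesssim N^{-2}\sum_{i\ne j}S_i\omega_j$. By (18), we may replace $f$ at time $u$ by $e^{\ell Q}f$ at time $u-\ell$.

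On $n\ge1$ write $f=f_0+\tilde f$, with $f_0$ constant and $\tilde f$ orthogonal in $L^2(\pi)$ to the ground state of $Q$. By interlacing, all other decay rates are at least $1/\lambda$. Hence $|e^{\ell Q}\tilde f(n)|\le\pi(n)^{-1/2}e^{-\ell/\lambda}\|\tilde f\|$, which is negligible for $n,\lambda\le(\ln u)^2$. By (13), $1-\phi=(-\tau Q)^{-1}1$ has mean 1, so

$$|\bar f-f_0|\le(\lambda/\tau)\|\tilde f\|\le(\lambda/\tau)(\|f\|+|f_0|).$$

Since $\|f\|\lesssim e^{-b/4}$, we have $f_0-\bar f\lesssim e^{-5b/4}$ for large $b$. Finally, $e^{\ell Q}f_0$ differs from $f_0$ by $f_0$ times the absorption probability. Together with (18), this proves (26).

We now compute $\bar f$. Let $\pi_>(n)=\sum_{m>n}\pi(m)$. Detailed balance and (13) give $\pi f^\uparrow=-\pi_>/\tau$. A summation by parts gives

$$\sum_{n\ge0}\pi_>\,Q(1-\phi)=\sum_{n\ge1}(1-\phi)\Big(\frac{\pi_>}\lambda+\frac\pi N\Big),$$

where $Q$ is again the generator (12). The left side is $a+O(\lambda e^{-b})$. We also have $\pi(1)=\lambda'e^{-b}$ and $f^\uparrow+f^\downarrow+(a/\lambda')\delta_{n,1}=1/\tau$. Up to terms $\lesssim e^{-2b}$, therefore,

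$$\overline{f^\uparrow}=-\frac{\lambda a-1/k}\tau,\qquad\overline{f^\downarrow}=\frac{\lambda a-1/k+1-a}\tau,\qquad\overline{\delta_{n,1}}=\frac{\lambda'}\tau.$$

To the same accuracy, $\overline{f^\pm}/\lambda=r^\pm$.

It remains to replace $K$ by $\hat K$. The function $\tau r^\pm$ is regular. With $\Theta=u^{1-\gamma_1/2}$, so is $\Theta\tau r^\pm/(\tau+\Theta)$, uniformly in $u$. Apply (22) to the latter function and divide by $\Theta$. By (18) and (19), replacing $\tau+\Theta$ by $\tau$ costs $O(\Theta u^{-2+3\delta})$ for either chain. The total error is $O(u^{-1-\gamma})$ for some $\gamma>0$, and integration over $u$ proves (10).

*The limiting forms.* For large $\lambda$ and fixed $n$, the integral defining $\phi$ is dominated by $\xi$ near 1. Uniformly in $k\ge2$,

$$\tau\phi(n)=e^b\,n!\,\lambda'^{-n}[1+O(1/\lambda)].$$

Thus $\tau\simeq e^b$ and $\kappa\simeq\lambda'/2$, with relative errors $O(1/\lambda)$. The equation $Q\phi(1)=1/\tau$ then yields $\lambda(1-a)+1/k=1+1/\lambda'+O(\lambda^{-2})$.

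Consecutive barriers differ by $b_j-b_{j+1}=-N\ln(1-j^{-2})$. In the sum defining $m_k$, the terms with $j>(1+\delta)k$ are exponentially small in relative size, and the others are asymptotically geometric. Hence

$$m_k\simeq\frac1{\Gamma_k(1-e^{-N/k^2})},\qquad\frac{\nu_k}{\Gamma_k}\simeq\frac N{2k(k-1)}.\tag{27}$$

Both expressions depend on $N/k^2=\lambda^2/N$, which is the origin of the parameter $\theta$. By (19), $\lambda/\ln s$ is uniformly integrable under $[\,\cdot\,]_s$. In each regime below $\lambda$ concentrates, so $C_{norm}$ has the same limit as $[G_k(t-s)]_s$.

In regime (i), the exit time from level $k$ has variance at most $m_k/\Gamma_k=o(m_k^2)$. Its mean is $m_k\simeq1/(2\nu_k)$. So $2u\,\nu_{\hat K(u)}\to1$ in probability, uniformly on $[s,t]$, and $\exp(-\int_s^t\nu)\to(s/t)^{1/2}$.

In regime (iii), (27) shows that $\hat K(s)=k$ with probability tending to 1 and that $\Gamma_k/\nu_k\to0$. Since $|G_k(v)-e^{-\nu_kv}|\le\Gamma_k/(\Gamma_k+\nu_k)$, this proves (8).

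In regime (ii), $s\Gamma_{k_0-j}\to z_j$ and $\nu/\Gamma\to\theta/2$. The mean time spent above level $k_0+n$ is $O(sq^n)$. So, in units of $s$, $k_0-\hat K$ converges to the birth chain on $\mathbb Z$ with rates $z_j$, started at $-\infty$. The partial-fraction formula for a sum of exponentials shows that this chain is at $j$ at time 1 with probability $\Pi(z_j)$, a law familiar from approximate counting [12]. Eq. (3) becomes the equation for $\mathcal G$, which is of the type studied by Kato and McLeod [13]. This proves (5).

The slope of (5) at $t/s=1$ is $-(\theta/2)\sum_jz_j\Pi(z_j)$. Euler's identity gives $\int_0^\infty z^y\Pi(z)dz=y!$ whenever $q^y=1$. Poisson summation turns the slope into

$$-\frac12\sum_{n\in\mathbb Z}(2\pi in/\theta)!\;z^{-2\pi in/\theta},$$

which is not constant in $z$.

For the exponent, put $\mu=1+\theta/2=q^{-\alpha}$. Let $J$ be the birth chain with rates $q^j$, started at 0. The mean of $\mu^{-J(\mu z)}=q^{\alpha J(\mu z)}$ solves (6), and so equals $\mathcal G(z)$. The bounds

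$$\mathrm{Prob}\{J(z)\ge j\}\le\prod_{0\le i<j}\min(1,zq^i),\qquad\mathrm{Prob}\{J(z)\le j\}\le Ce^{-zq^j/2}$$

show that all positive and negative moments of $zq^{J(z)}$ are bounded for $z\ge1$. Hence $\mathcal G(z)$ is of exact order $z^{-\alpha}$, and $\mathcal G'(z)=O(z^{-\alpha-1})$. The same bounds make $\Pi$ vanish faster than any power at $0$ and at $\infty$. This proves (7).

By (3), the $s$-derivative of the alpha term in (4) is $[d]_s$, with $d=(B^++B^-)/\tau$. Inserting the large-$\lambda$ expansions into (9) gives

$$\lambda\tau d=\tfrac12\lambda^2\lambda'G_k+O(\lambda^2),$$

$$\lambda\tau(d-r^+)=\lambda'G_{k-1}+O(1),\qquad\lambda\tau(d-r^-)=\lambda'G_{k-1}+\tfrac12\lambda G_k+O(1).$$

For finite $\theta$, (19) and (27) make $s\lambda/\tau$ uniformly integrable, so we may pass to the limit in $[d-r^\pm]_s/[d]_s$. This gives (11). In regime (i) we use $|\nabla G|\le2\nu/\Gamma\to0$. The limit $\Omega\to\mu$ follows from $\mathcal G(qz)=\mu\mathcal G(z)+\mathcal G'(z)$.

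If instead $N\to\infty$ first, $N/\hat K$ becomes deterministic, with $d\lambda/dt=\lambda/\tau$. Up to terms exponentially small in $\lambda$, the rates $\lambda/\tau$ and $\nu+1/\tau$ are the zero-temperature rates in Eqs. (6.4) and (6.12) of [6]. Expanding $r^\pm/d$ with $G_{k-1}=G_k$ and $1/a\sim\sum_{j\ge0}j!\,\lambda^{-j}$ reproduces all the coefficients in (1).

The results for the correlation survive at low temperature $T=1/\beta$. Uphill moves occur at total rate at most $Ne^{-\beta}$, and $0\le N^{-1}\sum_in_i(t)n_i(s)\le N$. So (4) holds with an additional error $N^2te^{-\beta}$. In regimes (ii) and (iii) $N=O((\ln s)^2)$, and (5) and (8) therefore remain valid for $t\le e^\beta/\beta^5$. This is close to the equilibration time $e^\beta/\beta^2$ of the infinite system. The final approach to equilibrium is not treated here.

In conclusion, Eqs. (4) and (10) describe the two-step relaxation of the zero-temperature Backgammon model at every size, from the onset of aging to the ground state. They prove the infinite-size aging laws and locate their limit of validity. The mean-field description fails while about $\sqrt N$ towers remain, because the loss of a single tower then changes the entropy barrier by an amount of order one. From there on the entropic traps act one at a time, although each step changes the energy per particle by only $1/N$.

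---

[1] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).

[2] F. Ritort, Phys. Rev. Lett. **75**, 1190 (1995).

[3] S. Franz and F. Ritort, Europhys. Lett. **31**, 507 (1995); J. Stat. Phys. **85**, 131 (1996).

[4] S. Franz and F. Ritort, J. Phys. A **30**, L359 (1997), cond-mat/9609271.

[5] C. Godrèche and J. M. Luck, J. Phys. A **29**, 1915 (1996); **30**, 6245 (1997).

[6] C. Godrèche and J. M. Luck, J. Phys. A **32**, 6033 (1999), cond-mat/9907259.

[7] C. Godrèche and J. M. Luck, J. Phys.: Condens. Matter **14**, 1601 (2002), cond-mat/0109213.

[8] A. Lipowski, J. Phys. A **30**, L91 (1997).

[9] K. P. N. Murthy and K. W. Kehr, J. Phys. A **30**, 6671 (1997).

[10] T. G. Kurtz, J. Funct. Anal. **12**, 55 (1973).

[11] C. Godrèche, J.-P. Bouchaud and M. Mézard, J. Phys. A **28**, L603 (1995).

[12] P. Flajolet, BIT **25**, 113 (1985).

[13] T. Kato and J. B. McLeod, Bull. Amer. Math. Soc. **77**, 891 (1971).
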